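\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{{\sf id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Attracting Fatou components without small divisors]{Attracting Fatou components biholomorphic to $\C\times(\C^*)^{k-1}$: a short proof without small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F80; Secondary 32H50, 32M17}
\keywords{Fatou components; automorphisms; three circles theorem; Runge domains}

\begin{abstract}
Bracci, Raissy and Stens{\o}nes showed that for every $k\ge 2$ some automorphism of $\C^k$ has an invariant, non-recurrent, attracting Fatou component biholomorphic to $\C\times(\C^*)^{k-1}$. We give a short proof, which is the same in all dimensions. The biholomorphism is the limit of one explicit sequence of entire maps, and Hadamard's three circles theorem shows that its domain is a whole Fatou component. No arithmetic condition on the eigenvalues is needed.
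\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a holomorphic automorphism of $\C^k$, $k\ge 2$. A point belongs to the {\sl Fatou set} of $F$ if the iterates $F^n$ form a normal family near it, and the connected components of this open set are the {\sl Fatou components}. A component $\Omega$ is {\sl invariant} if $F(\Omega)=\Omega$. An invariant component is {\sl attracting} if all its orbits tend to one point $p\in\overline\Omega$. It is then {\sl recurrent} if $p\in\Omega$ and {\sl non-recurrent} if $p\in\partial\Omega$.

In the recurrent case $\Omega$ is a copy of $\C^k$ \cite{PVW,RR}, and for polynomial automorphisms of $\C^2$ this remains true in the non-recurrent case \cite{LP,U}. B. Stens{\o}nes and L. Vivas \cite{SV} found non-simply connected examples for $k\ge3$. Then F. Bracci, J. Raissy and B. Stens{\o}nes proved:

\begin{theorem}[\cite{BRS}]\label{main}
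For every $k\ge 2$, some holomorphic automorphism of $\C^k$ has an invariant, non-recurrent, attracting Fatou component biholomorphic to $\C\times(\C^*)^{k-1}$.
\end{theorem}

Their proof starts from a local basin constructed by F. Bracci and D. Zaitsev \cite{BZ}. They build coordinates on it and identify the global basin as a trivial fiber bundle over $\C$. To see that this basin is an entire Fatou component, they impose a Brjuno condition on the eigenvalues and combine J. P\"oschel's small divisor theorem \cite{Po} with estimates of the Kobayashi distance. J. Reppekus \cite{R1,R2} later replaced the fiber bundle by a global conjugacy to a translation. In \cite{R1} he also classified the stable orbits near the fixed point, and so identified the Fatou components, again under a Brjuno condition and by a small divisor argument.

The purpose of this paper is to give an elementary proof of Theorem \ref{main}. We keep the automorphisms of \cite{BRS}, but drop all the arithmetic and non-resonance assumptions.

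\begin{theorem}\label{precise}
Let $k\ge2$ and let $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_k)$, where $|\lambda_j|=1$ for all $j$ and $\lambda_1\cdots\lambda_k=1$. Let $F$ be an automorphism of $\C^k$ which near the origin has the form
\begin{equation}\label{form}
F(z)=\Big(1-\frac{z_1\cdots z_k}{k}\Big)\Lambda z+O(\|z\|^{2k+2}).
\end{equation}
Then $F$ has an invariant Fatou component $\Omega$ such that $0\in\partial\Omega$ and $F^n\to0$ on $\Omega$. Moreover, there is a biholomorphism $\Phi\colon\Omega\to\C\times(\C^*)^{k-1}$ conjugating $F$ to
\[
T(x):=(x_1+1,\lambda_2x_2,\dots,\lambda_kx_k).
\]
\end{theorem}

For instance, $F$ may be tangent to the identity. The Runge property, which \cite{BRS} derives from a result in \cite{U}, can be read off the formula for $\Phi$:

\begin{corollary}\label{runge}
The component $\Omega$ is a Runge domain in $\C^k$.
\end{corollary}

As in \cite{BRS}, automorphisms of the form \eqref{form} are supplied by jet interpolation (Theorem \ref{jets}). Apart from this, the proof uses only textbook facts, chiefly the contraction principle, the three circles theorem and Hurwitz's theorem.

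Several ideas are borrowed. The role of the product $z_1\cdots z_k$ comes from \cite{BZ,BRS}. The order $2k+2$ and the conjugacy to an affine map appear in \cite{R1}, for one-resonant $\Lambda$. Related local coordinates, for germs tangent to the identity which fix the coordinate hyperplanes, are constructed in \cite{M}. Limits of rescaled iterates are the classical way to uniformize a basin (see \cite{RR}), and the first component of our limit is a version of P. L\'evy's formula for Abel's equation \cite{Le}. Our use of the three circles theorem is modeled on the proof of Ostrowski's overconvergence theorem. It is close in spirit to the plurisubharmonic method by which an escaping Fatou component is identified in \cite[Section 5]{ABFP}. What we add is a choice of rescalings which are polynomial on all of $\C^k$, so that a single estimate gives both the biholomorphism and the maximality of its domain.

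\section{Outline of the proof}

Without its remainder, the map \eqref{form} has an explicit orbit $\Lambda^n(s_n,\dots,s_n)$, with $s_n$ of size $n^{-1/k}$. In Section \ref{coordinates} we magnify a neighborhood of the $n$-th point of this orbit by a polynomial map $Q_n$. Read in the coordinates $Q_n$ and $Q_{n+1}$, the map $F$ is the identity up to an error $O(n^{-1-1/k})$. This is the only computation in the paper.

In Section \ref{basin} we let $\Omega$ be the set where the entire maps $\Phi_n=Q_n\circ F^n$ converge to a point of $\C\times(\C^*)^{k-1}$. As the errors are summable, the limit takes each value exactly once.

In Section \ref{component} we compare $\Omega$ with the Fatou component $V$ containing it. The increments $\Phi_{n+1}-\Phi_n$ are $O(n^{-1-1/k})$ on $\Omega$ and $O(n^2)$ on $V$. By the three circles theorem they remain summable slightly beyond any ball of $\Omega$ that lies well inside $V$. This forces $\Omega=V$.

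\section*{Notations and conventions}

We write
\[
\pi(z):=z_1\cdots z_k,\qquad X:=\C\times(\C^*)^{k-1}\subset\C^k,
\]
and $B(p,r)$, $\overline B(p,r)$ for the open and closed Euclidean balls. Estimates $O(\cdot)$ involving $n$ refer to $n\to\infty$. The $j$-th component of a map $f$ is $f_j$, and that of $\Phi_n$ is $\Phi_{n,j}$. In the definition of a normal family we allow locally uniform divergence to infinity. Forbidding it, or allowing limits with values in $\mathbb P^k$, would change nothing below.

In Sections \ref{coordinates}--\ref{component}, $F$ is an automorphism as in Theorem \ref{precise}.

\section{Moving coordinates near the origin}\label{coordinates}

Define positive numbers $s_n$ and $t_n$ by
\[
s_0:=\frac12,\qquad s_{n+1}:=s_n\Big(1-\frac{s_n^k}{k}\Big),\qquad t_n:=s_n^k.
\]
Then $t_{n+1}=h(t_n)$, where $h(t):=t(1-t/k)^k=t-t^2+O(t^3)$. The sequence $\{t_n\}$ decreases to a fixed point of $h$ in $[0,1)$, that is, to $0$. Hence $1/t_{n+1}-1/t_n\to1$, and so
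\begin{equation}\label{rate}
nt_n\to1,\qquad n^{1/k}s_n\to1.
\end{equation}

\begin{definition}
For $n\in\N$, let $Q_n\colon\C^k\to\C^k$ be the polynomial map
\[
Q_n(z):=\left(\frac{t_n-\pi(z)}{t_n^2},\ \frac{z_2}{\lambda_2^ns_n},\ \dots,\ \frac{z_k}{\lambda_k^ns_n}\right).
\]
\end{definition}

We have $Q_n(z)\in X$ if and only if $z\in X$. Since $\lambda_1\cdots\lambda_k=1$, the restriction $Q_n\colon X\to X$ is a biholomorphism with inverse
\begin{equation}\label{inverse}
P_n(x)=s_n\Lambda^n\left(\frac{1-t_nx_1}{x_2\cdots x_k},\ x_2,\ \dots,\ x_k\right).
\end{equation}
In particular, $P_n=O(s_n)$ uniformly on compact subsets of $X$.

\begin{lemma}\label{estimate}
The holomorphic maps $g_n:=Q_{n+1}\circ F\circ P_n\colon X\to\C^k$ satisfy
\[
g_n(x)=x+O(n^{-1-1/k})
\]
uniformly on compact subsets of $X$.
\end{lemma}

\begin{proof}
Let $x$ vary in a compact subset of $X$, and put $z:=P_n(x)$. Then $\|z\|=O(s_n)$ and $u:=\pi(z)=t_n-t_n^2x_1$.

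For $j\ge2$ we have $z_j=\lambda_j^ns_nx_j$, and $1-u/k=s_{n+1}/s_n+O(t_n^2)$. So \eqref{form} gives
\[
F_j(z)=\lambda_j^{n+1}s_{n+1}x_j+O(s_nt_n^2).
\]
Thus the $j$-th component of $g_n(x)$ is $x_j+O(t_n^2)$.

Multiplying the $k$ components of \eqref{form} we get $\pi(F(z))=h(u)+O(s_n^{3k+1})$. By Taylor's formula at $t_n$,
\[
h(u)=t_{n+1}-h'(t_n)t_n^2x_1+O(t_n^4).
\]
Both $h'(t_n)t_n^2$ and $t_{n+1}^2$ are equal to $t_n^2-2t_n^3+O(t_n^4)$. Since $t_n^4\le s_nt_n^3=s_n^{3k+1}$, it follows that
\[
\pi(F(z))=t_{n+1}-t_{n+1}^2x_1+O(s_nt_n^3).
\]
Thus the first component of $g_n(x)$ is $x_1+O(s_nt_n)$. We conclude by \eqref{rate}.
\end{proof}

\section{The global basin $\Omega$}\label{basin}

\begin{definition}
Let $\Phi_n:=Q_n\circ F^n\colon\C^k\to\C^k$. We set
\[
\Omega:=\{z\in\C^k:\ \Phi_n(z)\text{ converges to a point of }X\},
\]
and we denote the limit map by $\Phi\colon\Omega\to X$.
\end{definition}

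Since $F$ is an automorphism, each point of $X$ has exactly one preimage under $\Phi_n$. Moreover, whenever $\Phi_n(z)\in X$,
\begin{equation}\label{recursion}
F^n(z)=P_n(\Phi_n(z)),\qquad \Phi_{n+1}(z)=g_n(\Phi_n(z)).
\end{equation}

\begin{proposition}\label{biholo}
The set $\Omega$ is open and $\Phi\colon\Omega\to X$ is a biholomorphism. Uniformly on compact subsets of $\Omega$,
\begin{equation}\label{increments}
\Phi_{n+1}-\Phi_n=O(n^{-1-1/k}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $a\in X$ and $r>0$ with $\overline B(a,3r)\subset X$. Let $\epsilon_n$ be the maximum of $\|g_n-\id\|$ on $\overline B(a,3r)$. By Lemma \ref{estimate}, $\epsilon_n=O(n^{-1-1/k})$. Let $m$ be any integer so large that $\sum_{n\ge m}\epsilon_n\le r/2$.

By induction on $n\ge m$, the composition $g_n\circ\dots\circ g_m$ is defined on $B(a,2r)$ and moves points by at most $\epsilon_m+\dots+\epsilon_n\le r/2$. Consecutive compositions differ by at most $\epsilon_{n+1}$, so they converge uniformly to a holomorphic map
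\[
G_m\colon B(a,2r)\to B(a,3r),\qquad \|G_m-\id\|\le r/2.
\]
By \eqref{recursion}, the open set $W_m:=\Phi_m^{-1}(B(a,2r))$ is contained in $\Omega$, and on $W_m$ we have
\[
\Phi=G_m\circ\Phi_m,\qquad \|\Phi_{n+1}-\Phi_n\|\le\epsilon_n\quad(n\ge m).
\]
Every $z\in\Omega$ lies in such a set: take $a=\Phi(z)$ and $m$ large. Hence $\Omega$ is open, $\Phi$ is holomorphic and \eqref{increments} holds.

It remains to show that an arbitrary $a\in X$ has exactly one preimage under $\Phi$. By the Cauchy estimates, the differential of $G_m-\id$ has norm at most $1/2$ on $\overline B(a,r)$. So $x\mapsto a+x-G_m(x)$ is a contraction of $\overline B(a,r)$ into itself, and the equation $G_m(x)=a$ has exactly one solution in this ball. Therefore, for every large $m$, exactly one point $z\in\Omega$ satisfies
\[
\Phi(z)=a\quad\text{and}\quad\Phi_m(z)\in\overline B(a,r).
\]
Any two preimages of $a$ satisfy both conditions when $m$ is large enough, so they coincide. Thus $\Phi$ is a holomorphic bijection, hence a biholomorphism.
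\end{proof}

\begin{proposition}\label{dynamics}
We have $F(\Omega)=\Omega$ and $\Phi\circ F=T\circ\Phi$. The iterates $F^n$ tend to $0$ uniformly on compact subsets of $\Omega$, and $0\in\partial\Omega$.
\end{proposition}

\begin{proof}
By the definition of $Q_n$, we have $\Phi_n\circ F=A_n\circ\Phi_{n+1}$ on $\C^k$, where
\[
A_n(x):=\left(\frac{t_n-t_{n+1}+t_{n+1}^2x_1}{t_n^2},\ \frac{s_{n+1}}{s_n}\lambda_2x_2,\ \dots,\ \frac{s_{n+1}}{s_n}\lambda_kx_k\right).
\]
These affine maps converge to the invertible affine map $T$, and $T(X)=X$. Hence $F(z)\in\Omega$ if and only if $z\in\Omega$, and $\Phi\circ F=T\circ\Phi$.

If $K\subset\Omega$ is compact, then by Proposition \ref{biholo} the sets $\Phi_n(K)$ eventually lie in a fixed compact subset of $X$. So $F^n=P_n\circ\Phi_n=O(s_n)$ on $K$. In particular $0\in\overline\Omega$. Finally $0\notin\Omega$, because $F(0)=0$ while $T$ has no fixed point.
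\end{proof}

\section{The Fatou component containing $\Omega$}\label{component}

By Propositions \ref{biholo} and \ref{dynamics}, $\Omega$ is a connected open subset of the Fatou set. Let $V$ be the Fatou component containing it. The following overconvergence lemma will show that $V$ is no larger than $\Omega$.

\begin{lemma}\label{circles}
Let $f_n\colon\C^k\to\C^k$ be holomorphic maps, and let $p\in\C^k$, $\rho>0$, $\alpha>1$, $\beta>0$. Suppose that $f_n=O(n^{-\alpha})$ uniformly on compact subsets of $B(p,\rho)$, and that $f_n=O(n^\beta)$ uniformly on $\overline B(p,2\rho)$. Then $\sum f_n$ converges uniformly on $\overline B(p,\rho')$ for some $\rho'>\rho$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ so small that $\gamma:=(1-\theta)\alpha-\theta\beta>1$. Then choose $r<\rho$ so close to $\rho$ that $\rho':=r^{1-\theta}(2\rho)^\theta>\rho$. Let $M_n(R)$ be the maximum of $\|f_n\|$ on $\overline B(p,R)$. Hadamard's three circles theorem, applied to the functions $\zeta\mapsto\langle f_n(p+\zeta v),w\rangle$ for all unit vectors $v,w\in\C^k$, gives
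\[
M_n(\rho')\le M_n(r)^{1-\theta}M_n(2\rho)^\theta=O(n^{-\gamma}).\qedhere
\]
\end{proof}

\begin{theorem}\label{maximal}
$\Omega=V$.
\end{theorem}

\begin{proof}
The family $\{F^n\}$ is normal on the connected set $V$ and tends to $0$ on $\Omega$. By the identity principle, its only limit map on $V$ is $0$. Hence it is uniformly bounded on compact subsets of $V$. By \eqref{rate} and the definition of $Q_n$,
\begin{equation}\label{growth}
\Phi_n=O(n^2)\quad\text{uniformly on compact subsets of }V.
\end{equation}

Suppose that $\Omega\ne V$. Then there is a point $q\in V\cap\partial\Omega$. For $p\in\Omega$, let $\rho$ be the radius of the largest open ball centered at $p$ and contained in $\Omega$. As $\rho\le\|p-q\|$, we can choose $p$ so close to $q$ that $\overline B(p,2\rho)\subset V$. By \eqref{increments} and \eqref{growth}, Lemma \ref{circles} applies to $f_n=\Phi_{n+1}-\Phi_n$. So $\{\Phi_n\}$ converges uniformly on a ball $B':=B(p,\rho')$ with $\rho'>\rho$.

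We check that the limit maps $B'$ into $X$. The functions $\Phi_{n,1}$ are uniformly bounded on $B'$, so for large $n$ the product
\[
\pi\circ F^n=t_n(1-t_n\Phi_{n,1})
\]
has no zeros in $B'$. Then no component of $F^n$ vanishes in $B'$, and neither do $\Phi_{n,2},\dots,\Phi_{n,k}$. The limits of these functions are nonzero at $p\in\Omega$, so by Hurwitz's theorem they have no zeros in $B'$. Thus $B'\subset\Omega$, which contradicts the choice of $\rho$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We use the jet interpolation theorem of B. J. Weickert \cite{W} and F. Forstneri\v{c} \cite[Corollary 2.2]{F}.

\begin{theorem}\label{jets}
Let $k\ge2$ and $l\ge2$, and let $f$ be a germ of biholomorphism of $\C^k$ at $0$ with $f(0)=0$. Then there is an automorphism $F$ of $\C^k$ with $F(z)=f(z)+O(\|z\|^l)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{precise}]
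Propositions \ref{biholo} and \ref{dynamics} and Theorem \ref{maximal} together give Theorem \ref{precise}. For every $\Lambda$ as in that theorem, for instance $\Lambda=\id$, Theorem \ref{jets} provides an automorphism of the form \eqref{form}. Theorem \ref{main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{runge}]
The domain $\Omega\simeq X$ is Stein. Let $\mathcal A\subset\mathcal O(\Omega)$ be the closure of the polynomials for locally uniform convergence. It is a closed algebra containing the entire functions, so it contains the components $\varphi_1,\dots,\varphi_k$ of $\Phi=\lim\Phi_n$. By \eqref{inverse} and \eqref{recursion} it also contains
\[
\frac1{\varphi_2\cdots\varphi_k}=\lim_{n\to\infty}\frac{(F^n)_1}{\lambda_1^ns_n}.
\]
Hence it contains all polynomials in $\varphi_1,\varphi_2^{\pm1},\dots,\varphi_k^{\pm1}$. These are dense in $\mathcal O(\Omega)$, by Laurent expansion on $X$.
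\end{proof}

\begin{remark}
It is also observed in \cite{BRS} that the component avoids $k$ transverse analytic discs through $0$. For the eigenvalues considered there, P\"oschel's theorem \cite{Po} gives an invariant disc tangent to each axis, on which $F$ is conjugate to a rotation. These discs miss $\Omega$, since $0\notin\Omega$ and none of their other points has an orbit tending to $0$. They play no role in the proof above.
\end{remark}

\end{document}
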